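\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, fullpage, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Of}{\mathcal{O}_f}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{The zero-error capacity region of the binary adder channel with complete feedback, and the second-order term in quantitative group testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine the whole zero-error capacity region of the two-user binary adder channel with complete feedback, by giving an explicit parametrization of its boundary. Florin, Ho and Jiang found the symmetric point of the boundary and conjectured a formula for every weighted sum of the rates. We prove their conjecture. We also determine how fast the boundary can be approached: for every interior point $(r_1, r_2)$ of its curved part, sending $mr_1$ and $mr_2$ bits takes $m + \Theta(\log m)$ uses of the channel. Consequently, the number of adaptive quantitative tests needed to find two defectives among $n$ elements is $(\log_2 n)/r + \Theta(\log\log n)$, where $r \approx 0.78974$. Our codes are explicit, and the proofs do not rely on Dueck's characterization of the region.
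\end{abstract}

\section{Introduction}

In the two-user binary adder channel, each of two senders submits a bit, and the receiver is told the sum of the two bits. The feedback is \emph{complete} if both senders see each output before they choose their next bits. Thus a code of length $n$ for the message sets $[M_1]$ and $[M_2]$ is a family of $\{0,1\}$-valued functions $e_{1k}, e_{2k}$, and the messages $w_1, w_2$ produce the outputs
\[
  y_k = e_{1k}(w_1, y_1, \dots, y_{k-1}) + e_{2k}(w_2, y_1, \dots, y_{k-1}), \quad k \in [n].
\]
We call it an $(M_1, M_2, n)$ \emph{uniquely decodable code} if no two message pairs produce the same output sequence. The \emph{zero-error capacity region} $\Of$ is the closure of the set of pairs $(R_1, R_2)$ of nonnegative numbers for which a $(\ceil{2^{nR_1}}, \ceil{2^{nR_2}}, n)$ uniquely decodable code exists for all large $n$. We write $\log$ for the logarithm in base $2$ and $H$ for the entropy of a probability vector in bits, and we put
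\[
  g(\theta) := H{\left(\tfrac{1+\theta}{2}, \tfrac{1-\theta}{2}\right)} \quad \text{for } \theta \in [-1,1].
\]

Dueck~\cite{Due85} described $\Of$ in 1985 by entropy inequalities. They involve an auxiliary random variable and must hold for all couplings of the two inputs, which makes them hard to evaluate. Belokopytov~\cite{Bel89} derived from them that $(r,r) \in \Of$, where
\[
  r := g{\left(1/\log(2+\sqrt3)\right)} \approx 0.78974.
\]
Jiang, Polyanskii and Vorobyev~\cite{JPV19} conjectured that this point is optimal, and Florin, Ho and Jiang confirmed it.

\begin{theorem}[Florin, Ho and Jiang~\cite{FHJ22}] \label{thm:fhj}
  The maximum of $(R_1 + R_2)/2$ over $\Of$ is $r$.
\end{theorem}

To our knowledge, no other point on the curved part of the boundary has been determined. Our first result gives all of them. For $\theta \in [-1,1]$, set
\begin{equation} \label{eqn:s-x}
  s := \frac{\sqrt{3+\theta^2}}{2}, \qquad x := \frac{1-g(s)}{1-g(s)+g(\theta)}.
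\end{equation}
The equation $s\,g(\theta) = \theta\,(1-g(s))$ has exactly one root $\theta = \tau \approx 0.7073$ in $(0,1)$, as we check in Section~\ref{sec:lower}. For $\theta \in [-\tau, \tau]$, define
\[
  r_1(\theta) := g\bigl((1-x)s + x\theta\bigr), \qquad r_2(\theta) := g\bigl((1-x)s - x\theta\bigr).
\]

\begin{theorem} \label{thm:region}
  The zero-error capacity region of the binary adder channel with complete feedback is
  \[
    \Of = \bigcup_{-\tau \le \theta \le \tau} [0, r_1(\theta)] \times [0, r_2(\theta)].
  \]
\end{theorem}

The curve $(r_1(\theta), r_2(\theta))$ runs from $(1, \rho)$ to $(\rho, 1)$, where $\rho := r_1(\tau) \approx 0.460$ is the largest rate of one sender when the other has rate $1$. See Table~\ref{tab:values} for some values. Since $g(\sqrt3/2) = 2 - (\sqrt3/2)\log(2+\sqrt3)$, we have $r_1(0) = r_2(0) = r$. So Theorem~\ref{thm:fhj} is the case $\theta = 0$, and we obtain a short new proof of it.

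\begin{table}[t]
  \centering
  \begin{tabular}{c|ccccc}
    $\theta$ & $0$ & $0.2$ & $0.4$ & $0.6$ & $\tau$ \\ \hline
    $r_1(\theta) = r_2(-\theta)$ & $0.790$ & $0.721$ & $0.641$ & $0.536$ & $0.460$ \\
    $r_2(\theta) = r_1(-\theta)$ & $0.790$ & $0.856$ & $0.924$ & $0.985$ & $1$
  \end{tabular}
  \caption{Some points on the boundary of $\Of$, rounded to three decimals.}
  \label{tab:values}
\end{table}

The paper \cite{FHJ22} ends with the conjecture that every weighted sum of the rates can be maximized without the auxiliary variable. To state it, put $S_3(y) := H((1-y)/2, y, (1-y)/2)$. Call a pair $(p,q)$ of distributions on $\{0,1\}$ \emph{feasible} if every distribution $\pi$ on $\{0,1\}^2$ with marginals $p$ and $q$ satisfies $H(\pi) \le S_3(\pi_{01} + \pi_{10})$. The first equality below is that conjecture \cite[Section~8]{FHJ22}.

\begin{corollary} \label{cor:conjecture}
  For all $c_1, c_2 \ge 0$,
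  \[
    \max_{(R_1,R_2) \in \Of} \bigl(c_1R_1 + c_2R_2\bigr) = \max_{(p,q) \text{ feasible}} \bigl(c_1H(p) + c_2H(q)\bigr) = \max_{\abs{\theta} \le \tau} \bigl(c_1r_1(\theta) + c_2r_2(\theta)\bigr).
  \]
\end{corollary}

Our second result concerns codes of finite length. For real $m \ge 2$, let $N_\theta(m)$ be the least length of a uniquely decodable code with $M_1 = \ceil{2^{mr_1(\theta)}}$ and $M_2 = \ceil{2^{mr_2(\theta)}}$.

\begin{theorem} \label{thm:redundancy}
  For every $\theta \in (-\tau, \tau)$ there exists $c > 0$ such that, as $m \to \infty$,
  \[
    m + c\log m \le N_\theta(m) \le m + \left(\frac{3}{2\min(r_1(\theta), r_2(\theta))} + \frac{1}{\log 3}\right)\log m + O(1).
  \]
\end{theorem}

The codes behind the upper bound are explicit. The earlier explicit constructions that we know of fall short of the capacity. They reach the symmetric rates $0.71662$ (Zhang, Berger and Massey~\cite{ZBM87}), $0.75321$ (Belokopytov and Luzgin~\cite{BL87}) and $0.77291$ (Jiang, Polyanskii and Vorobyev~\cite{JPV19}).

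We turn to quantitative group testing. Exactly two of $n$ elements are defective, and a test reports how many defectives lie in a subset of our choice. Let $t(n)$ be the worst-case number of tests made by an optimal adaptive strategy that identifies both defectives. After work of Aigner~\cite{Aig86}, Hao~\cite{Hao90} and others, Florin, Ho and Jiang deduced from Theorem~\ref{thm:fhj} that $t(n) \sim (\log n)/r$. More recently, Karpelevitch found the largest $n$ with $t(n) \le k$ for every $k \le 10$~\cite{Kar26a}, and obtained sharp results when one defective is known to lie in a set of fixed size~\cite{Kar26b}. Neither paper refines the asymptotic formula for $t(n)$. We find the order of its second term.

\begin{corollary} \label{cor:tn}
  There exists $c > 0$ such that, as $n \to \infty$,
  \[
    \frac{\log n}{r} + c\log\log n \le t(n) \le \frac{\log n}{r} + \gamma\log\log n + O(1),
  \]
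  where $\gamma := 3/(2r) + 1/\log 3 < 2.54$.
\end{corollary}

In particular, no strategy gets by with $(\log n)/r + O(1)$ tests.

\section{Proof ideas} \label{sec:ideas}

Both the construction and the converse come from one $2 \times 2$ matrix of weights. Fix $\theta \in [-\tau, \tau]$, abbreviate $r_\ell := r_\ell(\theta)$, and with $s$ and $x$ as in \eqref{eqn:s-x} set
\[
  (Q_0, Q_1, Q_2) := \left(\tfrac{1-x}{2}, x, \tfrac{1-x}{2}\right), \qquad
  \begin{pmatrix} \omega_{00} & \omega_{01} \\ \omega_{10} & \omega_{11} \end{pmatrix} := \begin{pmatrix} 1+s & (1+\theta)/2 \\ (1-\theta)/2 & 1-s \end{pmatrix}.
\]
Note that
\begin{equation} \label{eqn:balance}
  \omega_{01} + \omega_{10} = 1, \qquad \omega_{00} + \omega_{11} = 2.
\end{equation}
Hence $P_{ij} := Q_{i+j}\omega_{ij}$ is a distribution on $\{0,1\}^2$. Let $a = (a_0, a_1)$ and $b = (b_0, b_1)$ be the distributions of its first and second coordinates, and put
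\[
  z_1 := \omega_{00}/\omega_{10} > 1, \qquad z_2 := \omega_{00}/\omega_{01} > 1.
\]
The formulas \eqref{eqn:s-x} are designed to make part~\ref{item:omega} of the next proposition true.

\begin{proposition} \label{prop:parameters}
  For every $\theta \in [-\tau, \tau]$ the following hold.
  \begin{enumerate}[label=(\alph*),nosep]
    \item $1/3 < x < 1$, and all entries of $P$ are positive. \label{item:x}
    \item $H(a) = r_1$ and $H(b) = r_2$. If $\abs{\theta} < \tau$, then $a_0 > a_1$ and $b_0 > b_1$. Moreover $r_1(-\tau) = r_2(\tau) = 1$ and $r_1(\tau) = r_2(-\tau) = \rho < 1$. \label{item:marginals}
    \item $\omega_{ij} = z_1^{a_1 - i} z_2^{b_1 - j}$ for all $i, j \in \{0,1\}$. \label{item:omega}
  \end{enumerate}
\end{proposition}

The first step is the construction. The receiver keeps a list of candidates, weighted by products of entries of $\omega$. By \eqref{eqn:balance}, the output $1$ does not increase the total weight. The senders can balance the outputs $0$ and $2$ against each other, because they may agree to complement both of their bits. A ballot condition on the codewords keeps every candidate light enough for this to work.

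\begin{theorem} \label{thm:codes}
  For every $\theta \in [-\tau, \tau]$ there exists $C$ such that for every $n \ge 1$ there is a uniquely decodable code of length at most $n + \log_3 n + C$ with
  \[
    \log M_\ell \ge nr_\ell - \tfrac32\log n - C \quad \text{for } \ell \in \{1,2\}.
  \]
\end{theorem}

The second step is an inequality in two variables. For $\abs{\theta} < \tau$, define the positive numbers
\[
  \alpha := \frac{\log z_1}{\log(a_0/a_1)}, \qquad \beta := \frac{\log z_2}{\log(b_0/b_1)}, \qquad \kappa := 2^{-\alpha r_1 - \beta r_2},
\]
and for distributions $p$ and $q$ on $\{0,1\}$ define
\[
  K(p,q) := \sum_{i,j} Q_{i+j}\, p_i^\alpha q_j^\beta.
\]
We have $a_i^\alpha = a_0^\alpha z_1^{-i}$, and so $2^{-\alpha H(a)} = a_0^\alpha z_1^{-a_1}$. The same holds for $b$, $\beta$ and $z_2$. Thus Proposition~\ref{prop:parameters}\ref{item:omega} gives
\begin{equation} \label{eqn:tilt}
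  P_{ij} = Q_{i+j}\, a_i^\alpha b_j^\beta / \kappa, \qquad K(a,b) = \kappa.
\end{equation}

\begin{lemma} \label{lem:two-point}
  For every $\theta \in (-\tau, \tau)$ there exists $c > 0$ such that, for all distributions $p$ and $q$ on $\{0,1\}$,
  \[
    \log\frac{K(p,q)}{\kappa} \ge c\, d(p,q)^2,
  \]
  where $d(p,q)$ is the distance from the point $(p_0, q_0)$ to the set $\{(a_0, b_0), (a_1, b_1)\}$.
\end{lemma}

The third step is the converse. The message pairs that are consistent with the outputs so far form a disjoint union of rectangles $A \times B$, to which we give the weights $\abs{A}^\alpha \abs{B}^\beta$. By Lemma~\ref{lem:two-point}, one use of the channel multiplies the total weight by at least $\kappa$, on average over an output drawn from $Q$. To come close to equality, a code must split almost every rectangle in nearly the optimal proportions. Then $\log\abs{A}$ performs a random walk, which must nevertheless end exactly at $0$. Steering it there costs a logarithmic term.

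\begin{theorem} \label{thm:converse}
  For every $\theta \in (-\tau, \tau)$ there exists $c > 0$ such that every $(M_1, M_2, n)$ uniquely decodable code with $n \ge 1$ satisfies
  \[
    \alpha\log M_1 + \beta\log M_2 \le n(\alpha r_1 + \beta r_2) - c\log n.
  \]
\end{theorem}

The two main theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:region}]
  Let $\mathcal{D}$ be the union in the statement, which is a compact set. Let $\mathcal{H}$ be the set of $(R_1, R_2) \in [0,1]^2$ such that
  \begin{equation} \label{eqn:half-planes}
    \alpha R_1 + \beta R_2 \le \alpha r_1 + \beta r_2 \quad \text{for every } \theta \in (-\tau, \tau).
  \end{equation}
  We show that $\mathcal{D} \subseteq \Of \subseteq \mathcal{H} \subseteq \mathcal{D}$.

  The first inclusion follows from Theorem~\ref{thm:codes}, since we may discard messages and append idle uses of the channel. For the second, note that once one message is fixed, the inputs of the other sender determine the outputs. Hence $M_1, M_2 \le 2^n$ in a uniquely decodable code of length $n$, and Theorem~\ref{thm:converse} gives \eqref{eqn:half-planes}.

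  For the third, let $(R_1, R_2) \in \mathcal{H}$. If $R_1 \le \rho$, then the point lies in the rectangle with $\theta = \tau$. If $\rho < R_1 < 1$, then by Proposition~\ref{prop:parameters}\ref{item:marginals} and continuity there is $\theta \in (-\tau, \tau)$ with $r_1(\theta) = R_1$, and \eqref{eqn:half-planes} gives $R_2 \le r_2(\theta)$. If $R_1 = 1$, then $(R_1', R_2)$ lies in $\mathcal{H}$, and hence in $\mathcal{D}$, for all $R_1' \in [0,1)$. As $\mathcal{D}$ is closed, it contains $(1, R_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:redundancy}]
  Write $N := N_\theta(m)$. Theorem~\ref{thm:converse} gives $(N - m)(\alpha r_1 + \beta r_2) \ge c\log N$. Hence $N \ge m$, and the lower bound follows. For the upper bound, put $r_* := \min(r_1, r_2)$, let $C$ be as in Theorem~\ref{thm:codes}, and apply that theorem with
  \[
    n := \left\lceil m + \left(\tfrac32\log m + \tfrac32 + C\right)/r_* \right\rceil.
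  \]
  For large $m$ we have $n \le 2m$, and so $\log M_\ell \ge mr_\ell$ for both $\ell$. The length of the code is at most $n + (\log m)/\log 3 + O(1)$.
\end{proof}

Section~\ref{sec:testing} deduces Corollary~\ref{cor:tn}. Section~\ref{sec:lower} proves Proposition~\ref{prop:parameters} and Theorem~\ref{thm:codes}. Lemma~\ref{lem:two-point} is proved in Section~\ref{sec:two-point}, Theorem~\ref{thm:converse} in Section~\ref{sec:upper}, and Corollary~\ref{cor:conjecture} in Section~\ref{sec:auxiliary}. Section~\ref{sec:open} says what remains open.

\section{Application to quantitative group testing} \label{sec:testing}

Let $t(n,n)$ be the number of adaptive tests needed when each of two disjoint $n$-element sets is known to contain exactly one defective. Regard the two sets as message sets and the defectives as the messages, and at each step test the elements for which the encoder would send $1$. This identifies strategies with uniquely decodable codes \cite[Section~3]{FHJ22}, so that
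\begin{equation} \label{eqn:tnn}
  t(n,n) = N_0\bigl((\log n)/r\bigr).
\end{equation}
Hao~\cite{Hao90} showed that $t(n) \sim t(n,n)$. We need a more precise comparison, which the usual halving strategy provides.

\begin{proof}[Proof of Corollary~\ref{cor:tn}]
  Extra information cannot hurt, so $t(n) \ge t(\lfloor n/2 \rfloor, \lfloor n/2 \rfloor)$. The lower bound follows from \eqref{eqn:tnn} and Theorem~\ref{thm:redundancy}.

  For the upper bound, as long as both defectives are known to lie in one set, split that set as evenly as possible and test one part. The answer $1$ first appears at some test $k \le \ceil{\log n}$. At that moment the defectives lie in two known disjoint sets, each of size at most $n_k := \ceil{n/2^k} \le 4n/2^k$. By \eqref{eqn:tnn} and Theorem~\ref{thm:redundancy}, the total number of tests is at most
  \[
    k + t(n_k, n_k) \le k + \frac{\log n - k}{r} + \gamma\log\log n + O(1),
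  \]
  uniformly in $k$. Since $r < 1$, we have $k - k/r \le 0$.
\end{proof}

\section{Parametrization and lower bound on \texorpdfstring{$\Of$}{Of}} \label{sec:lower}

We first check that $\tau$ is well defined. As $\theta$ goes from $0$ to $1$, the ratio $g(\theta)/\theta$ decreases strictly from $\infty$ to $0$. Meanwhile $s$ increases, and so does the positive ratio $(1-g(s))/s$, because $1-g$ is convex and vanishes at $0$. The two ratios therefore agree at exactly one point $\tau \in (0,1)$. Since $g$ and $s$ are even in $\theta$,
\begin{equation} \label{eqn:tau}
  s\,g(\theta) - \abs{\theta}(1 - g(s)) \quad \text{is positive for } \abs{\theta} < \tau \text{ and zero for } \abs{\theta} = \tau.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:parameters}]
  (a) We have $g(s) \le g(\sqrt3/2) < 1/2$ and $0 < g(\theta) \le 1$. Hence $2(1-g(s)) > g(\theta) > 0$, which says that $1/3 < x < 1$. The entries of $\omega$ are positive because $\abs{\theta} < 1$ and $s < 1$.

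  (b) By the definition of $P$,
  \[
    a_0 - a_1 = (1-x)s + x\theta, \qquad b_0 - b_1 = (1-x)s - x\theta.
  \]
  So $H(a) = r_1$ and $H(b) = r_2$. The smaller of the two differences is $(1-x)s - x\abs{\theta}$, which has the sign of the expression in \eqref{eqn:tau}, and the larger is positive. The remaining assertions follow.

  (c) The choice of $s$ gives $\omega_{00}\omega_{11} = 1 - s^2 = (1-\theta^2)/4 = \omega_{01}\omega_{10}$, and hence $\omega_{ij} = \omega_{00}z_1^{-i}z_2^{-j}$. The choice of $x$ gives
  \[
    \sum_{i,j} P_{ij}\log\omega_{ij} = (1-x)(1-g(s)) - x\,g(\theta) = 0.
  \]
  The left hand side also equals $\log\omega_{00} - a_1\log z_1 - b_1\log z_2$. Therefore $\omega_{00} = z_1^{a_1}z_2^{b_1}$.
\end{proof}

The construction uses some familiar ideas. Letting the senders learn each other's messages, and then jointly resolve the receiver's list, goes back to Gaarder and Wolf~\cite{GW75}, and was used for zero-error codes in \cite{Due85, JPV19}. Balancing a weighted list is a standard device for feedback codes and search games, see Berlekamp~\cite{Ber64} and Spencer~\cite{Spe92}. The codewords are counted with the cycle lemma of Dvoretzky and Motzkin~\cite{DM47}.

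\begin{proof}[Proof of Theorem~\ref{thm:codes}]
  Write $\abs{u}$ for the number of ones in a binary word $u$. Let $\mathcal{C}_1$ be the set of words in $\{0,1\}^n$ that have exactly $\ceil{na_1}$ ones, and at least $ka_1$ ones among their first $k$ bits for every $k \in [n]$. Define $\mathcal{C}_2$ likewise with $b_1$ in place of $a_1$. These are the message sets.

  Every word $u$ with $\ceil{na_1}$ ones has a cyclic shift in $\mathcal{C}_1$. Indeed, start reading just after a position at which the partial sum of the numbers $u_l - \abs{u}/n$ is least. All partial sums of the shifted sequence are then nonnegative. By Stirling's formula,
  \[
    \log\abs{\mathcal{C}_1} \ge \log\binom{n}{\ceil{na_1}} - \log n = nr_1 - \tfrac32\log n - O(1),
  \]
  and similarly for $\mathcal{C}_2$.

  A \emph{candidate} of length $k$ is a pair $(u,v)$ of prefixes of length $k$ of words in $\mathcal{C}_1$ and $\mathcal{C}_2$ respectively. Its \emph{weight} is
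  \[
    \omega(u,v) := \prod_{l=1}^k \omega_{u_lv_l} = z_1^{ka_1 - \abs{u}} z_2^{kb_1 - \abs{v}},
  \]
  where the equality is Proposition~\ref{prop:parameters}\ref{item:omega}. Since $z_1, z_2 > 1$,
  \begin{equation} \label{eqn:weights}
    \omega(u,v) \le 1 \text{ for every candidate}, \qquad \omega(u,v) \ge \frac{1}{z_1z_2} \text{ for every candidate of length } n.
  \end{equation}

  We maintain the following two properties after $k$ uses of the channel. First, both senders know the \emph{true} candidate of length $k$, that is, the first $k$ bits of both messages. Second, this candidate belongs to a list $L_k$ of candidates of length $k$ that depends only on $y_1, \dots, y_k$. The list $L_0$ consists of the pair of empty words.

  Given $L_k$ with $k < n$, go through its members in lexicographic order. Assign to each a bit $\eps(u,v)$ so that the term $(-1)^{\eps(u,v)}\omega(u,v)$ is negative exactly when the sum of the preceding terms is positive. By \eqref{eqn:weights}, all partial sums stay in $[-1,1]$, and in particular
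  \begin{equation} \label{eqn:signs}
    \biggl\lvert \sum_{(u,v) \in L_k} (-1)^{\eps(u,v)}\omega(u,v) \biggr\rvert \le 1.
  \end{equation}
  Each sender now transmits the $(k+1)$st bit of its own message, added modulo $2$ to the bit $\eps$ of the true candidate. From $y_{k+1}$ each sender recovers the other's input, and hence the other's message bit. This preserves the first property. To preserve the second, let $L_{k+1}$ consist of the candidates $(ui, vj)$ such that
  \[
    (u,v) \in L_k \quad \text{and} \quad \bigl(i \oplus \eps(u,v)\bigr) + \bigl(j \oplus \eps(u,v)\bigr) = y_{k+1}.
  \]

  Consider the total weight of the extensions in $L_{k+1}$ of a fixed $(u,v) \in L_k$, and write $\eps := \eps(u,v)$. If $y_{k+1} = 1$, it is at most $(\omega_{01} + \omega_{10})\omega(u,v) = \omega(u,v)$. If $y_{k+1} = 0$, then $i = j = \eps$, and it is at most $(1 + (-1)^\eps s)\omega(u,v)$. If $y_{k+1} = 2$, then $i = j = 1 - \eps$, and it is at most $(1 - (-1)^\eps s)\omega(u,v)$. By \eqref{eqn:signs}, in all three cases the weight of $L_{k+1}$ exceeds that of $L_k$ by at most $s < 1$. Thus $L_n$ has weight at most $n+1$, and \eqref{eqn:weights} gives
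  \[
    \abs{L_n} \le z_1z_2(n+1).
  \]

  At this point both senders know both messages, and hence the position of the message pair in $L_n$. Acting together they can produce any output in $\{0,1,2\}$. They transmit that position in base $3$, with $\ceil{\log_3(z_1z_2(n+1))}$ further uses of the channel.
\end{proof}

\section{A two-point inequality} \label{sec:two-point}

The inequality $K \ge \kappa$ is a reverse hypercontractive inequality for a doubly symmetric binary source, in a range where the extremal functions are not constant. Yu~\cite{Yu21} studied such extremal problems through the same stationarity equations as below, and the description of the minimum points is in essence contained in the proof of his Theorem~2. We give a short direct proof, which also yields the quadratic growth that we need.

\begin{proof}[Proof of Lemma~\ref{lem:two-point}]
  Put $\lambda := Q_1/Q_0$. Then $\lambda > 1$, because $x > 1/3$. Define
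  \[
    \sigma(\xi) := \frac{e^\xi}{e^\xi + 1}, \qquad \ph(\xi) := \ln\frac{\lambda e^\xi + 1}{e^\xi + \lambda}, \qquad \text{so that} \quad \ph'(\xi) = \frac{\lambda^2 - 1}{\lambda^2 + 1 + 2\lambda\cosh\xi}.
  \]
  The function $\ph$ is odd and strictly increasing, and it is strictly concave on $[0, \infty)$.

  For $p$ and $q$ with positive entries, use the coordinates $\xi := \alpha\ln(p_0/p_1)$ and $\eta := \beta\ln(q_0/q_1)$. In these coordinates $\ln K$ becomes
  \[
    F(\xi, \eta) := \ln Q_0 + \ln\bigl(e^{\xi+\eta} + \lambda e^\xi + \lambda e^\eta + 1\bigr) - \alpha\ln\bigl(1 + e^{\xi/\alpha}\bigr) - \beta\ln\bigl(1 + e^{\eta/\beta}\bigr).
  \]
  We have $F(-\xi, -\eta) = F(\xi, \eta)$ because $Q_0 = Q_2$, and
  \begin{equation} \label{eqn:gradient}
    F_\xi = \sigma(\xi - \ph(\eta)) - \sigma(\xi/\alpha), \qquad F_\eta = \sigma(\eta - \ph(\xi)) - \sigma(\eta/\beta).
  \end{equation}
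  The two terms of $F_\xi$ are $\sum_j Q_j p_0^\alpha q_j^\beta / K(p,q)$ and $p_0$. At $(p,q) = (a,b)$ both equal $a_0$, by \eqref{eqn:tilt}. Likewise both terms of $F_\eta$ equal $b_0$ there. So the corresponding point $(\xi_0, \eta_0) := (\ln z_1, \ln z_2)$ is stationary, that is,
  \[
    (1 - 1/\alpha)\xi_0 = \ph(\eta_0), \qquad (1 - 1/\beta)\eta_0 = \ph(\xi_0).
  \]
  Since $\xi_0, \eta_0 > 0$, this forces $\alpha, \beta > 1$. Set
  \[
    \alpha' := \frac{\alpha}{\alpha - 1}, \qquad \beta' := \frac{\beta}{\beta - 1}, \qquad \Psi(\xi) := \alpha'\ph(\beta'\ph(\xi)).
  \]
  The function $\Psi$ is strictly concave on $[0, \infty)$ and fixes both $0$ and $\xi_0$. Therefore
  \begin{equation} \label{eqn:psi}
    \Psi(\xi) > \xi \text{ on } (0, \xi_0), \qquad \Psi(\xi) < \xi \text{ on } (\xi_0, \infty), \qquad \Psi'(\xi_0) < 1.
  \end{equation}

  By \eqref{eqn:gradient}, $F_\xi$ has the sign of $\xi - \alpha'\ph(\eta)$, and $F_\eta$ has the sign of $\eta - \beta'\ph(\xi)$. For fixed $\xi$, the function $F$ thus has the unique minimum point $\eta = \beta'\ph(\xi)$. The minimum value $F(\xi, \beta'\ph(\xi))$ is an even function of $\xi$ whose derivative has the sign of $\xi - \Psi(\xi)$. By \eqref{eqn:psi}, the global minimum points of $F$ are exactly $\pm(\xi_0, \eta_0)$. By continuity, $K \ge \kappa$ on the whole square $(p_0, q_0) \in [0,1]^2$.

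  Equality cannot hold on the boundary of the square. Indeed, for fixed $q$ we have $K = k_0p_0^\alpha + k_1(1-p_0)^\alpha$ with $k_0, k_1 > 0$. As $\alpha > 1$, this is not minimized at $p_0 \in \{0,1\}$, and the same argument applies to $q_0$. So $K = \kappa$ holds exactly where $d(p,q) = 0$.

  Finally, differentiating \eqref{eqn:gradient} and using $\sigma' = \sigma(1-\sigma)$, we find that the Hessian of $F$ at $\pm(\xi_0, \eta_0)$ is
  \[
    \begin{pmatrix} a_0a_1/\alpha' & -a_0a_1\ph'(\eta_0) \\ -b_0b_1\ph'(\xi_0) & b_0b_1/\beta' \end{pmatrix}, \quad \text{with determinant} \quad \frac{a_0a_1b_0b_1}{\alpha'\beta'}\bigl(1 - \Psi'(\xi_0)\bigr) > 0.
  \]
  It is positive definite, so the asserted inequality holds near the two minimum points. It holds elsewhere by compactness, after decreasing $c$.
\end{proof}

\section{Upper bound on \texorpdfstring{$\Of$}{Of}} \label{sec:upper}

Fix $\theta \in (-\tau, \tau)$. For distributions $p$ and $q$ on $\{0,1\}$, put
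\[
  D(p,q) := \log\frac{K(p,q)}{\kappa} \ge 0, \qquad \pi_{ij}(p,q) := \frac{Q_{i+j}\, p_i^\alpha q_j^\beta}{K(p,q)}.
\]
Let $\mu(p,q)$ and $\nu(p,q)$ be the mean and the variance of $\log(1/p_i)$ when $(i,j)$ is drawn from $\pi(p,q)$.

\begin{proposition} \label{prop:moments}
  There exist $\nu_0, C > 0$ such that for all $p$ and $q$,
  \[
    (\mu(p,q) - r_1)^2 \le CD(p,q), \qquad \nu(p,q) \ge \nu_0 - CD(p,q).
  \]
\end{proposition}

\begin{proof}
  By \eqref{eqn:tilt} we have $\pi(a,b) = P$, whose first marginal is $a$. Hence $\mu(a,b) = r_1$ and $\nu(a,b) = a_0a_1\log^2(a_0/a_1) =: 2\nu_0 > 0$. By symmetry, $\mu$ and $\nu$ take the same values at the other zero of $d$. Both functions are smooth near these two points. So on a neighborhood of them we have $\abs{\mu - r_1} = O(d)$ and $\nu \ge \nu_0$, and Lemma~\ref{lem:two-point} gives the assertion there. Outside that neighborhood $D$ is bounded below by a positive constant, while $\nu \ge 0$. Also $\mu$ is bounded, because $K \ge \kappa$ and $p_i^\alpha\log(1/p_i)$ is bounded.
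\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
  Fix an $(M_1, M_2, n)$ uniquely decodable code, and put
  \[
    \Delta := n(\alpha r_1 + \beta r_2) - \alpha\log M_1 - \beta\log M_2.
  \]
  A \emph{history} is a sequence $(i_1, j_1), \dots, (i_k, j_k)$ of input pairs. It determines the outputs $y_l = i_l + j_l$. The message pairs that produce it therefore form a rectangle $A_k \times B_k$, where
  \[
    A_k := \{w_1 \colon e_{1l}(w_1, y_1, \dots, y_{l-1}) = i_l \text{ for all } l \le k\}
  \]
  and $B_k$ is defined likewise.

  We generate a random history of length $n$. Suppose that the first $k-1$ input pairs have been chosen, and that $A_{k-1}$ and $B_{k-1}$ are nonempty. Let $p^{(k)}_i$ be the fraction of the messages in $A_{k-1}$ for which the first sender would send $i$ next. Define $q^{(k)}_j$ from $B_{k-1}$ in the same way. Draw $(i_k, j_k)$ from $\pi(p^{(k)}, q^{(k)})$. With probability one, $A_k$ and $B_k$ are again nonempty. Write $K_k, D_k, \mu_k, \nu_k$ for the values of $K, D, \mu, \nu$ at $(p^{(k)}, q^{(k)})$. These are determined by the first $k-1$ input pairs.

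  All message pairs in $A_n \times B_n$ produce the same outputs, so $\abs{A_n} = \abs{B_n} = 1$. Therefore, with probability one,
  \begin{equation} \label{eqn:telescope}
    \prod_{k=1}^n p^{(k)}_{i_k} = \frac{1}{M_1}, \qquad \prod_{k=1}^n q^{(k)}_{j_k} = \frac{1}{M_2}.
  \end{equation}

  \begin{claim} \label{claim:first}
    $\sum_{k=1}^n \E D_k \le \Delta$.
  \end{claim}

  \begin{claimproof}
    By \eqref{eqn:telescope}, a history of length $n$ that can occur has probability
    \[
      M_1^{-\alpha}M_2^{-\beta}\prod_{k=1}^n \frac{Q_{y_k}}{K_k}.
    \]
    Distinct such histories come from distinct message pairs, and hence have distinct output sequences. Since $\prod_k Q_{y_k}$ sums to $1$ over $\{0,1,2\}^n$, we obtain $\E\prod_k K_k \le M_1^{-\alpha}M_2^{-\beta}$. Jensen's inequality gives $\sum_k \E\log K_k \le -\alpha\log M_1 - \beta\log M_2$. Now subtract $n\log\kappa$ from both sides.
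  \end{claimproof}

  Claim~\ref{claim:first} shows that $\Delta \ge 0$, which is already enough for Theorem~\ref{thm:region}. To obtain the logarithmic term, set
  \[
    U_k := \mu_k - r_1, \qquad V_k := \log\bigl(1/p^{(k)}_{i_k}\bigr) - \mu_k.
  \]
  Then $U_k$ is determined by the first $k-1$ input pairs. The $V_k$ are martingale differences, and $\E V_k^2 = \E\nu_k$.

  \begin{claim} \label{claim:second}
    $\displaystyle T := \sum_{k=1}^{n-1} \frac{\E V_k^2}{n-k} \le \sum_{l=1}^n \E U_l^2$.
  \end{claim}

  \begin{claimproof}
    By \eqref{eqn:telescope}, the sum $\sum_l (U_l + V_l)$ equals the constant $\log M_1 - nr_1$. Multiply it by $V_k$ and take expectations. We have $\E V_k = 0$, as well as $\E[V_lV_k] = 0$ for $l \ne k$ and $\E[U_lV_k] = 0$ for $l \le k$. Hence
    \[
      \E V_k^2 = -\sum_{l > k} \E[U_lV_k].
    \]
    Divide by $n-k$ and sum over $k < n$. This gives
    \[
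      T = -\sum_{l=1}^n \E[U_lG_l], \quad \text{where} \quad G_l := \sum_{k < l} \frac{V_k}{n-k}.
    \]
    The $V_k$ are orthogonal, and $V_k$ appears in exactly $n-k$ of the sums $G_l$. So $\sum_l \E G_l^2 = T$. The Cauchy--Schwarz inequality now gives $T^2 \le T\sum_l \E U_l^2$.
  \end{claimproof}

  Combining Proposition~\ref{prop:moments} with the two claims, we get
  \[
    \nu_0\ln n - C\Delta \le \sum_{k=1}^{n-1} \frac{\nu_0 - C\,\E D_k}{n-k} \le T \le \sum_{l=1}^n \E U_l^2 \le C\Delta.
  \]
  Therefore $\Delta \ge \nu_0(\ln n)/(2C)$.
\end{proof}

\section{Removing the auxiliary variable} \label{sec:auxiliary}

It remains to compare our description of $\Of$ with the one conjectured in \cite{FHJ22}. We use Gibbs' inequality, which says that $H(\pi) \le -\sum \pi\log\pi'$ for any two distributions $\pi$ and $\pi'$ on the same set. The coupling with a prescribed cross-ratio in the second half of the proof is the one that appears in \cite[Section~5]{FHJ22}.

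\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
  By Theorem~\ref{thm:region}, the first and the third maximum are equal. Since $(H(a), H(b)) = (r_1, r_2)$, it suffices to prove two statements: the pair $(a,b)$ is feasible for every $\theta \in [-\tau, \tau]$, and $(H(p), H(q)) \in \Of$ for every feasible pair $(p,q)$.

  For the first, let $\pi$ have marginals $a$ and $b$, and put $y := \pi_{01} + \pi_{10}$ and $Q' := ((1-y)/2, y, (1-y)/2)$. By \eqref{eqn:balance}, the numbers $Q'_{i+j}\omega_{ij}$ form a distribution. Hence
  \[
    H(\pi) \le -\sum_{i,j} \pi_{ij}\log\bigl(Q'_{i+j}\omega_{ij}\bigr) = S_3(y) - \sum_{i,j} \pi_{ij}\log\omega_{ij}.
  \]
  The last sum vanishes by Proposition~\ref{prop:parameters}\ref{item:omega}.

  For the second, let $(p,q)$ be feasible. The statement is clear if $H(p) = 0$ or $H(q) = 0$, so assume that $p$ and $q$ have positive entries. The proof of Theorem~\ref{thm:region} showed that $\Of = \mathcal{H}$. It is therefore enough to fix $\theta \in (-\tau, \tau)$ and verify \eqref{eqn:half-planes}.

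  The distributions $\pi$ with marginals $p, q$ and positive entries form an open segment, along which $\pi_{01}\pi_{10}/(\pi_{00}\pi_{11})$ runs continuously from $0$ to $\infty$. Choose $\pi$ so that this ratio equals $Q_1^2/(Q_0Q_2)$. Then the positive matrix $(\pi_{ij}/Q_{i+j})$ has rank one. Hence there are distributions $\tilde p$ and $\tilde q$ such that
  \[
    \pi_{ij} = Q_{i+j}\, \tilde p_i^{\,\alpha} \tilde q_j^{\,\beta} / K(\tilde p, \tilde q).
  \]
  With $y := \pi_{01} + \pi_{10}$, three applications of Gibbs' inequality and Lemma~\ref{lem:two-point} give
  \begin{align*}
    H(\pi) &= -(1-y)\log\frac{1-x}{2} - y\log x - \alpha\sum_i p_i\log\tilde p_i - \beta\sum_j q_j\log\tilde q_j + \log K(\tilde p, \tilde q) \\
    &\ge S_3(y) + \alpha H(p) + \beta H(q) + \log\kappa.
  \end{align*}
  Feasibility says that $H(\pi) \le S_3(y)$. Thus $\alpha H(p) + \beta H(q) \le -\log\kappa = \alpha r_1 + \beta r_2$.
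\end{proof}

\section{An open problem} \label{sec:open}

Theorem~\ref{thm:redundancy} and Corollary~\ref{cor:tn} determine the order of the second term, but not its coefficient. We have not computed the constant $c$ in the lower bounds, and we do not claim that the constant in the upper bounds is optimal.

\begin{problem}
  Does $\bigl(t(n) - (\log n)/r\bigr)/\log\log n$ converge as $n \to \infty$, and if so, what is the limit?
\end{problem}

The same question can be asked about $(N_\theta(m) - m)/\log m$. At the two corners $\theta = \pm\tau$, the upper bound of Theorem~\ref{thm:redundancy} holds with the same proof. Our proof of the lower bound does not apply there, because one of $\alpha$ and $\beta$ becomes infinite.

\begin{thebibliography}{99}

\bibitem{Aig86}
M.~Aigner.
\newblock Search problems on graphs.
\newblock \emph{Discrete Appl. Math.}, 14:215--230, 1986.

\bibitem{Bel89}
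A.~Ya. Belokopytov.
\newblock On the zero error feedback capacity region of the binary adder channel.
\newblock \emph{Problems Control Inform. Theory}, 18:125--133, 1989.

\bibitem{BL87}
A.~Ya. Belokopytov and V.~N. Luzgin.
\newblock Block information transmission in a multiple access adder channel with feedback.
\newblock \emph{Problems Inform. Transmission}, 23(4):347--351, 1987.

\bibitem{Ber64}
E.~R. Berlekamp.
\newblock \emph{Block coding with noiseless feedback}.
\newblock PhD thesis, Massachusetts Institute of Technology, 1964.

\bibitem{Due85}
G.~Dueck.
\newblock The zero error feedback capacity region of a certain class of multiple-access channels.
\newblock \emph{Problems Control Inform. Theory}, 14:89--103, 1985.

\bibitem{DM47}
A.~Dvoretzky and Th.~Motzkin.
\newblock A problem of arrangements.
\newblock \emph{Duke Math. J.}, 14:305--313, 1947.

\bibitem{FHJ22}
S.~H. Florin, M.~H. Ho, and Z.~Jiang.
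\newblock On the binary adder channel with complete feedback, with an application to quantitative group testing.
\newblock \emph{IEEE Trans. Inform. Theory}, 68(5):2839--2856, 2022. arXiv:2101.09898.

\bibitem{GW75}
N.~T. Gaarder and J.~K. Wolf.
\newblock The capacity region of a multiple-access discrete memoryless channel can increase with feedback.
\newblock \emph{IEEE Trans. Inform. Theory}, 21:100--102, 1975.

\bibitem{Hao90}
F.~H. Hao.
\newblock The optimal procedures for quantitative group testing.
\newblock \emph{Discrete Appl. Math.}, 26:79--86, 1990.

\bibitem{JPV19}
Z.~Jiang, N.~Polyanskii, and I.~Vorobyev.
\newblock On capacities of the two-user union channel with complete feedback.
\newblock \emph{IEEE Trans. Inform. Theory}, 65:2774--2781, 2019. arXiv:1804.08599.

\bibitem{Kar26a}
F.~Karpelevitch.
\newblock Certified exact bounds for adaptive quantitative group testing with two defectives.
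\newblock arXiv:2609.38489, 2026.

\bibitem{Kar26b}
F.~Karpelevitch.
\newblock Quantitative group testing with a fixed shore: sharp asymptotics and exact formulas.
\newblock arXiv:2611.09076, 2026.

\bibitem{Spe92}
J.~Spencer.
\newblock Ulam's searching game with a fixed number of lies.
\newblock \emph{Theoret. Comput. Sci.}, 95:307--321, 1992.

\bibitem{Yu21}
L.~Yu.
\newblock The convexity and concavity of envelopes of the minimum-relative-entropy region for the DSBS.
\newblock arXiv:2106.03654, 2021.

\bibitem{ZBM87}
Z.~Zhang, T.~Berger, and J.~L. Massey.
\newblock Some families of zero-error block codes for the two-user binary adder channel with feedback.
\newblock \emph{IEEE Trans. Inform. Theory}, 33(5):613--619, 1987.

\end{thebibliography}

\end{document}
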